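\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\cCi}{\mathcal{C}^\infty}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
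\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Courant algebroid lifts without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mou\v{c}ka and Rubio lift a Courant algebroid on $TM\oplus E$ to $TE$ by means of a vector bundle connection, and prove that the result is Courant exactly when the connection is flat on the image of the anchor. We show that the curvature can be cancelled. If the anchor takes values in a foliation of dimension at most $\rk E+2$, then the lift by \emph{any} connection becomes a Courant algebroid after a vertical correction of its anchor, with the metric and the brackets of lifted sections unchanged. This covers all transitive Courant algebroids and all Courant algebroids on $TM\oplus T^*M$. The proof rests on a version along a foliation of Thurston's existence theorem for Haefliger structures. We also construct Courant algebroids, with anchor of rank at most $2\rk E+4$, that have no Courant lift. Finally, we obtain Courant algebroid actions on all vector bundles of large enough rank.
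\end{abstract}

\maketitle

\section{Introduction}

A Courant algebroid \cite{LWX} whose underlying bundle is a tangent bundle places generalized and ordinary geometry on the same space. Mou\v{c}ka and Rubio \cite{MR} found a general way to produce such structures. Let $(\E,\la\,,\,\ra,\rho,[\,,\,])$ be a Courant algebroid, or a curved Courant algebroid in their sense, with $\E=TM\oplus E$. A connection $\nabla$ on $\pr\colon E\to M$ gives, through the horizontal and vertical lifts, a map $\phi\colon\Gamma(\E)\to\mathfrak{X}(E)$. Their \emph{Courant algebroid lift} is the structure on $TE$ with
\begin{equation}\label{eq:MR}
g_\nabla(\phi a,\phi b)=\pr^*\la a,b\ra,\qquad [\phi a,\phi b]_\nabla=\phi[a,b],\qquad \rho_\nabla(\phi a)=\rho(a)^{\mathrm h}.
\end{equation}
Their main theorem \cite[Thm.~4.9]{MR} says that the lift is Courant if and only if $\E$ is Courant and $R_\nabla(\rho(a),\rho(b))=0$ for all $a,b$.

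This curvature condition is restrictive. For an exact Courant algebroid it asks for a flat connection on $T^*M$, which already fails to exist on $S^2$. The pull-back construction of Li-Bland and Meinrenken \cite[Thm.~2.12]{LBM} and the recent extension of scalars of \cite[\S4]{KSSV} allow more general anchors, but they take a bracket-preserving lift of the anchor as part of the data. This paper is about the existence of such a lift.

We keep the first two formulas in \eqref{eq:MR} and replace the third by
\[
\rho_\theta(\phi a)=\rho(a)^{\mathrm h}+\theta(\rho(a)),
\]
where the \emph{correction} $\theta$ takes vertical values and need not be linear on the fibres. Our main result has no hypothesis on $\nabla$.

\begin{customthm}{\ref{thm:main}}
Let $\E=TM\oplus E$ be a metric algebroid, for instance a curved Courant algebroid, whose anchor takes values in an involutive subbundle $D\subseteq TM$ with $\rk D\leq\rk E+2$. Let $\nabla$ be any vector bundle connection on $E$. Then the lift by $\nabla$ can be corrected to a Courant algebroid if and only if $\E$ is Courant.
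\end{customthm}

\noindent The rank hypothesis holds automatically for transitive Courant algebroids, for every Courant algebroid on $\mathbb{T}M=TM\oplus T^*M$, and for regular Courant algebroids whose anchor has corank at most two (Corollary \ref{cor:cases}). Hence the flatness assumption disappears from the exact, transitive, $B_n$ and Poisson examples of \cite{MR}. In particular, every Patterson--Walker metric is the pairing of a Courant lift of $\mathbb{T}M$. When $\rk E\geq 2$, no correction is needed near a closed set around which $\nabla$ is already flat along $D$.

Most of the work goes into the following statement about foliations.

\begin{customthm}{\ref{thm:flat}}
If $D\subseteq TM$ is an involutive subbundle and $\rk D\leq \rk E+2$, then $E$ admits a flat Ehresmann connection along $D$.
\end{customthm}

\noindent Our Ehresmann connections are not required to be complete. For $D=TM$, this theorem is a consequence of Thurston's result that Haefliger's classifying space $B\overline{\Gamma}_q$, $q=\rk E$, is $(q+1)$-connected \cite{Th1}, and we claim no novelty for that case. The point here is that only the dimension of the leaves is bounded, while $\dim M$ is arbitrary. Then $E$ may have no flat Ehresmann connection in all directions (Example \ref{ex:foliated}).

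The strategy comes from classical foliation theory. We make a section transverse, as Haefliger does \cite{Ha}. We then concentrate the curvature in holes and fill them using commutators, after Mather and Thurston \cite{Ma,Th1,Th2}. Later and parametric forms of these methods appear in \cite{EM98,Ey,Me1}; we have not found the statement along a foliation in the literature. Smooth dependence on the transverse variables is supplied by a theorem of Haller, Rybicki and Teichmann \cite{HRT}.

Some bound on the rank is necessary, even if the lifted anchor is allowed to be arbitrary. Bott's vanishing theorem \cite{Bo} shows that ours is optimal up to a factor of two.

\begin{customthm}{\ref{thm:obstruction}}
For every $q\geq2$ there is a regular Courant algebroid on $TM\oplus E$, with $M$ closed, $\rk E=q$ and $\rk\rho=4\lfloor q/2\rfloor+4$, that has no Courant lift along any connection.
\end{customthm}

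\noindent We do not settle the ranks in between (see Remark \ref{rk:range}), nor the case of singular anchors whose image lies in no subbundle $D$ as above. We end with an existence theorem for Courant algebroid actions (Corollary \ref{cor:action}). The proofs of three auxiliary lemmas are deferred to Appendix \ref{app}.

\bigskip
\textbf{Notation and conventions:} All objects are smooth, and manifolds are second countable and without boundary. We write $q=\rk E$, and $\mathcal V\subseteq TE$ for the vertical subbundle. The letters $a,b,c$ stand for sections of $\E$ and $X,Y$ for vector fields on $M$. ``Near $C$'' means on some open neighbourhood of $C$.

\section{Corrected Courant algebroid lifts}

\subsection{Metric and Courant algebroids}
As in \cite{MR}, a \textbf{tuple} consists of a vector bundle $\E\to M$, a non-degenerate symmetric pairing, a bundle map $\rho\colon\E\to TM$ and an $\R$-bilinear bracket on $\Gamma(\E)$. Let $\rho^*\colon T^*M\to\E$ be the adjoint of $\rho$. The tuple is a \textbf{metric algebroid} if
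\begin{equation}\label{eq:metric}
[a,b]+[b,a]=\rho^*\dif\la a,b\ra,\qquad \rho(a)\la b,c\ra=\la[a,b],c\ra+\la b,[a,c]\ra.
\end{equation}
It is a \textbf{Courant algebroid} if, moreover,
$\Jac(a,b,c)\coloneqq[a,[b,c]]-[[a,b],c]-[b,[a,c]]$
vanishes. It is \textbf{regular} if $\rho$ has constant rank, and \textbf{transitive} if $\rho$ is onto. Put
\[
F(a,b)\coloneqq\rho([a,b])-[\rho(a),\rho(b)]_\Lie .
\]
Curved Courant algebroids are the metric algebroids for which $F$ is a skew-symmetric tensor that vanishes when one argument lies in $\ker\rho$. We use the following facts from \cite[Sec.~2 and Lem.~4.5]{MR}.

\begin{lemma}\label{lem:facts}
\leavevmode
\begin{enumerate}[(a)]
\item A metric algebroid satisfies the Leibniz rules
\begin{equation}\label{eq:leibniz}
\begin{split}
[a,fb]&=f[a,b]+(\rho(a)f)b,\\
[fa,b]&=f[a,b]-(\rho(b)f)a+\la a,b\ra\rho^*\dif f.
\end{split}
\end{equation}
In a tuple satisfying \eqref{eq:leibniz}, the failure of each identity in \eqref{eq:metric} is a tensor.
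\item In a metric algebroid, $F$ is a tensor if $\ker\rho$ is coisotropic, and $\Jac$ is a tensor if $F=0$.
\item In a Courant algebroid, $F=0$ and $\im\rho^*=(\ker\rho)^\perp\subseteq\ker\rho$.
\end{enumerate}
\end{lemma}

\subsection{Definition of the corrected lift}
Let $\E=TM\oplus E$ be a metric algebroid and $\nabla$ a vector bundle connection on $E$. The map $\phi(X+\varphi)=X^{\mathrm h}+\varphi^{\mathrm v}$ induces an isomorphism $\pr^*\E\cong TE$, whose value at $e\in E$ we denote by $\phi^e\colon\E_{\pr(e)}\to T_eE$. The metric $g_\nabla$ makes each $\phi^e$ an isometry.

\begin{definition}
A \textbf{correction} is a section $\theta$ of $\Hom(\pr^*TM,\mathcal V)\to E$. We set
\[
X^\theta\coloneqq X^{\mathrm h}+\theta(X),\qquad R_\theta(X,Y)\coloneqq[X,Y]_\Lie^\theta-[X^\theta,Y^\theta]_\Lie .
\]
\end{definition}

The field $X^\theta$ projects to $X$, so $R_\theta$ is vertical and $\cCi(M)$-bilinear. For $\theta=0$, $R_\theta(X,Y)$ is the vertical field $e\mapsto R_\nabla(X,Y)e$.

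\begin{lemma}\label{lem:lift}
There is a unique metric algebroid $(TE,g_\nabla,\rho_\theta,[\,,\,]_\theta)$ such that $\rho_\theta(\phi a)=\rho(a)^\theta$ and $[\phi a,\phi b]_\theta=\phi[a,b]$.
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

We call it the \textbf{lift by $\nabla$ corrected by $\theta$}. For $\theta=0$, the next criterion gives back \cite[Thm.~4.9]{MR}, and its proof follows the same lines. Its `if' part is also a case of \cite[Thm.~2.12]{LBM}.

\begin{proposition}\label{prop:criterion}
The corrected lift is Courant if and only if $\E$ is Courant and $R_\theta(\rho(a),\rho(b))=0$ for all $a,b$.
\end{proposition}

\begin{proof}
Let $F_\theta$ and $\Jac_\theta$ be the maps $F$ and $\Jac$ of the corrected lift. By definition,
\[
\Jac_\theta(\phi a,\phi b,\phi c)=\phi\Jac(a,b,c),\qquad
F_\theta(\phi a,\phi b)=F(a,b)^\theta+R_\theta(\rho(a),\rho(b)).
\]
If the lift is Courant, the first identity shows that $\E$ is Courant. Then $F$ and $F_\theta$ vanish, and the second identity gives the condition on $R_\theta$.

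Conversely, assume both conditions. The kernel of $\rho_\theta$ at $e$ is $\phi^e(\ker\rho)$, which is coisotropic. By Lemma \ref{lem:facts}, $F_\theta$ is a tensor. It vanishes on the generators $\phi a$, so $F_\theta=0$. Then $\Jac_\theta$ is a tensor too, and it vanishes for the same reason.
\end{proof}

\subsection{Relation to partial Ehresmann connections}

\begin{definition}
Let $D\subseteq TM$ be an involutive subbundle. A \textbf{$D$-connection} on an open set $W\subseteq E$ is a subbundle $\K\subseteq TW$ such that $\pr_*\colon\K_e\to D_{\pr(e)}$ is an isomorphism for all $e\in W$. It is \textbf{flat} if it is involutive.
\end{definition}

A $D$-connection $\K$ on $E$ and a complement $D'$ of $D$ determine a correction by
\begin{equation}\label{eq:theta}
X^\theta\in\Gamma(\K)\ \text{ for }X\in\Gamma(D),\qquad \theta(X)=0\ \text{ for }X\in\Gamma(D').
\end{equation}
Then $\K$ is flat if and only if $R_\theta$ vanishes on $D\times D$.

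To prove non-existence results we use a notion of lift that imposes nothing on the anchor.

\begin{definition}
A \textbf{Courant lift} of $\E$ along $\nabla$ is a Courant algebroid $(TE,g_\nabla,\rho',[\,,\,]')$ such that $[\phi a,\phi b]'=\phi[a,b]$.
\end{definition}

\begin{proposition}\label{prop:all}
Let $\E=TM\oplus E$ be a regular Courant algebroid and $D=\im\rho$. Suppose that the pairing induced on $\ker\rho/\im\rho^*$ is definite, the zero bundle being allowed. Then, for every Courant lift, $\im\rho'$ is a flat $D$-connection, and the lift is the corrected lift given by \eqref{eq:theta}.
\end{proposition}

\begin{proof}
Expanding $[\phi a,\phi(fb)]'=\phi[a,fb]$ by \eqref{eq:leibniz} gives $\rho'(\phi a)\pr^*f=\pr^*(\rho(a)f)$. Thus $\rho'(\phi a)$ projects to $\rho(a)$. For $e\in E$, the subspace $\mathfrak s=\ker(\rho'\circ\phi^e)$ is therefore contained in $\ker\rho$, and it is coisotropic by Lemma \ref{lem:facts}(c). Hence
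\[
\im\rho^*\subseteq\mathfrak s^\perp\subseteq\mathfrak s\subseteq\ker\rho .
\]
The isotropic subspace $\mathfrak s^\perp/\im\rho^*$ of a definite space is zero, so $\mathfrak s=\ker\rho$. It follows that $\im\rho'$ is a $D$-connection. It is involutive because $\rho'$ preserves brackets. The last claim follows from the uniqueness in Lemma \ref{lem:lift}.
\end{proof}

In particular, for exact and $B_n$-Courant algebroids, every Courant lift arises from a correction.

\section{Flat connections along a foliation}\label{sec:flat}

This section is independent of Courant algebroids. Its goal is the following result.

\begin{theorem}\label{thm:flat}
If $D\subseteq TM$ is an involutive subbundle and $\rk D\leq\rk E+2$, then $E$ admits a flat $D$-connection.

Suppose, in addition, that $\rk E\geq2$, and let $U$ be an open neighbourhood of a closed set $C\subseteq M$. Then every flat $D$-connection on $E|_U$ coincides, over a neighbourhood of $C$, with a flat $D$-connection on $E$.
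\end{theorem}

\subsection{Flat germs}
Let $u$ be a map from an open subset of $E$ to $\R^q$ that is a local diffeomorphism on each fibre. Then $\ker\dif u\cap\pr_*^{-1}D$ is a flat $D$-connection, and we call $u$ a \textbf{first integral} of it. By the Frobenius theorem, every flat $D$-connection has local first integrals.

Flat connections can be pulled back. Consider a second triple $(M',D',E')$ and a map $k\colon M'\to M$ with $k_*D'\subseteq D$. Let $\hat k$ be a map covering $k$, from an open subset of $E'$ to the domain of $\K$, that is a local diffeomorphism on each fibre. Then
\[
\hat k^*\K\coloneqq\{w\in\pr_*^{-1}D' : \hat k_*w\in\K\}
\]
is a $D'$-connection. If $\K$ is flat, so is $\hat k^*\K$, with local first integrals $u\circ\hat k$.

A \textbf{flat germ} over an open set $U\subseteq M$ is a germ of flat $D$-connection along the zero section of $E|_U$. For $D=TM$, this is a Haefliger structure with normal bundle $E|_U$. Flat germs form a sheaf on $M$, that is, they can be glued along open sets. Indeed, flat $D$-connections form a sheaf on $E$, and a section of a sheaf over a closed subset of a manifold extends to a neighbourhood \cite[II.3.3]{Go}. It is enough to construct germs:

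\begin{lemma}\label{lem:global}
Let $\K'$ be a flat $D$-connection on $E|_U$, where $U$ is an open neighbourhood of a closed set $C$ (both may be empty). If some flat germ over $M$ equals the germ of $\K'$ near $C$, then some flat $D$-connection on $E$ equals $\K'$ over a neighbourhood of $C$.
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

For the local arguments, fix $m\geq0$ and $q\geq2$, and put
\[
N_0\coloneqq\R^m_t\times\R_y\times\R^q_z,\qquad N\coloneqq\R_x\times N_0 .
\]
On both spaces we take $D=\ker\dif t$ and the trivial bundle with fibre coordinate $v\in\R^q$. On both, $\K_0$ denotes the flat germ with first integral $z+v$. Composing a first integral with a diffeomorphism of $\R^q$ that depends only on $t$ does not change the connection.

\subsection{Suspensions and concordance}
Let $G$ be the group, under pointwise composition, of smooth families $f=(f_{t,y})$ of diffeomorphisms of $\R^q$ for which there is $R>0$ such that
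\begin{equation}\label{eq:G}
\begin{aligned}
f_{t,y}(z)&=z &&\text{if } |t|\geq R,\ \text{or } |z|\geq R,\ \text{or } y\leq-R,\\
f_{t,y}&=f_{t,R} &&\text{if } y\geq R.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:perfect}
Every element of $G$ is a product of commutators.
\end{lemma}

\begin{proof}
This follows from \cite{HRT}; see Appendix \ref{app}.
\end{proof}

The \textbf{suspension} $S(f)$ of $f\in G$ is the flat germ over $N_0$ with first integral $f_{t,y}^{-1}(z+v)$. By \eqref{eq:G}, it equals $\K_0$ outside a compact set.

A \textbf{concordance} from $f$ to $g$ is a flat germ over $N$ that equals the pull-back of $S(f)$ for $x\ll0$, the pull-back of $S(g)$ for $x\gg0$, and $\K_0$ outside $\R\times Z$ for some compact $Z\subseteq N_0$. We then write $f\sim g$. Reflecting, translating and gluing in the variable $x$ shows that this is an equivalence relation.

\begin{proposition}\label{prop:concordance}
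Every $f\in G$ satisfies $f\sim1$.
\end{proposition}

\begin{proof}
We show that $G/{\sim}$ is an abelian quotient group of $G$. The result then follows from Lemma \ref{lem:perfect}.

\emph{Step 1: products are juxtapositions.} Write $f^{[r]}_{t,y}\coloneqq f_{t,y-r}$, so that $S(f^{[r]})$ is the translate of $S(f)$ by $r$ in the $y$-direction. Let $\chi(x)$ be $0$ for $x\ll0$ and $1$ for $x\gg0$. The first integral
\[
\big(f_{t,y-\chi(x)r}\circ g_{t,y-\chi(x)s}\big)^{-1}(z+v)
\]
shows that $fg\sim f^{[r]}g^{[s]}$ for all $r,s\in\R$. Let $R$ satisfy \eqref{eq:G} for both $f$ and $g$. For $y<r-R$ the factor $f^{[r]}$ is the identity, and for $y>s+R$ the factor $g^{[s]}$ depends only on $t$. Thus, if $r-s>2R$,
\begin{equation}\label{eq:juxt}
S(f^{[r]}g^{[s]})=
\begin{cases}
S(g^{[s]})&\text{for } y<r-R,\\
S(f^{[r]})&\text{for } y>s+R.
\end{cases}
\end{equation}

\emph{Step 2: the product descends.} Take concordances from $f$ to $f'$ and from $g$ to $g'$, and translate the first one by a large $r$ in the $y$-direction. Both now equal $\K_0$ near $y=r/2$. Use the first on $y\geq r/2$ and the second on $y\leq r/2$. By \eqref{eq:juxt}, this is a concordance from $f^{[r]}g$ to $f'^{[r]}g'$. Hence $fg\sim f'g'$.

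\emph{Step 3: the product is commutative.} Enlarge $R$ so that $S(f)$ and $S(g)$ equal $\K_0$ on $\{n\in N_0:|n|>R\}$, and put $r=5R$. Choose a path $w(x)=(0,w^y(x),w^z(x))$ in $N_0$ with $|w|=r$, equal to $(0,r,0)$ for $x\ll0$ and to $(0,-r,0)$ for $x\gg0$. Choose $\beta\in\cCi(N_0)$ equal to $1$ for $|n|\leq2R$ and to $0$ for $|n|\geq3R$. Define a flat germ over $N=\R\times N_0$ as follows:
\begin{itemize}
\item on $\{|n-w(x)|<2R\}$, pull back $S(f)$ by $(x,n,v)\mapsto(n-w(x),v)$;
\item on $\{|n|<2R\}$, pull back $S(g)$ by $(x,n,v)\mapsto(n,v)$;
\item on $\{|n|>R,\ |n-w(x)|>R\}$, use the first integral
\[
z+v-\beta(n-w(x))\,w^z(x).
\]
\end{itemize}
The first two sets are disjoint. On their intersections with the third, $\beta(n-w(x))$ equals $1$ and $0$ respectively, so the definitions agree. The germ is $\K_0$ for $|n|>8R$. Since $w^z(x)=0$ for $|x|\gg0$, \eqref{eq:juxt} shows that it is a concordance from $f^{[r]}g$ to $gf^{[-r]}$. By Step 1, $fg\sim gf$.
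\end{proof}

\subsection{From plane fields to flat germs}
We consider plane fields on $N$ of the form
\begin{equation}\label{eq:xi}
\xi=\mathrm{span}(\partial_x+A,\ \partial_y+B),
\end{equation}
where $A,B\colon N\to\R^q$ are regarded as vector fields in the $z$-directions. For $n\in N$, let $n+v$ be the point obtained by adding $v$ to the coordinate $z$. Define a $D$-connection $\K_\xi$ by the equations
\[
\dif t=0,\qquad \dif(z+v)=A(n+v)\,\dif x+B(n+v)\,\dif y .
\]
On an open set where $\xi$ is involutive, we have locally $\xi=D\cap\ker\dif u$ for an $\R^q$-valued map $u$ with $\partial_zu$ invertible. Then $u(n+v)$ is a first integral of $\K_\xi$ for small $v$. So $\K_\xi$ defines a flat germ over any such open set.

This construction is natural for open embeddings $k\colon N\to N$ of the form
\begin{equation}\label{eq:change}
k(x,t,y,z)=\big(k_1(x),k_2(t),k_3(y),k_4(x,t,y,z)\big).
\end{equation}
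Indeed, $\hat k(n,v)\coloneqq(k(n),k_4(n+v)-k_4(n))$ preserves the zero section and replaces $n+v$ by $k(n+v)$. Hence $\hat k^*\K_\xi=\K_{k^*\xi}$, and we may change coordinates by \eqref{eq:change}.

\begin{proposition}\label{prop:plane}
Suppose that $A$ and $B$ have compact support and that $\xi$ is involutive near a compact set $\Sigma\subseteq N$. Then there is a flat germ over $N$ that equals the germ of $\K_\xi$ near $\Sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1: normalization.} Let $k_4$ solve $\partial_xk_4=A(x,t,y,k_4)$ with $k_4=z$ for $x\ll0$. Changing coordinates by the diffeomorphism $(x,t,y,k_4)$, we may assume that $A=0$, that $B=0$ for $x\ll0$, and that $\xi$ is involutive near $\Sigma$ and outside a compact set. Then
\[
\kappa\coloneqq[\partial_x,\partial_y+B]_\Lie=\partial_xB
\]
has compact support disjoint from $\Sigma$, and $B=\int_{-\infty}^x\kappa\,\dif x$.

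\emph{Step 2: separation of the curvature into holes.} Use the norm $\max(|x|,|t|,|y|,|z|)$ on $N$. Put $c\coloneqq\sup_{N_0}\int_\R|\kappa|\,\dif x$, and choose $\delta>0$ with
\[
(2c+1)\delta<\mathrm{dist}(\supp\kappa,\Sigma).
\]
Cover $\supp\kappa$ by finitely many open balls $Q_i$ of radius $\delta$, centred at points $n_i=(x_i,t_i,y_i,z_i)$ of $\supp\kappa$. Take functions $\psi_i\geq0$, compactly supported in $Q_i$, whose sum is $1$ on $\supp\kappa$. Choose pairwise disjoint open intervals $J_i\subseteq(x_i-\delta,x_i+\delta)$, and number everything so that they go from left to right. Let $\chi_i(x)$ be $0$ to the left of $J_i$ and $1$ to its right, with $\chi_i'$ compactly supported in $J_i$. Define
\[
b_i\coloneqq\int_\R\psi_i\kappa\,\dif x,\qquad B'\coloneqq\sum_i\chi_i(x)\,b_i(t,y,z),\qquad \xi'\coloneqq\mathrm{span}(\partial_x,\partial_y+B').
\]
Outside $Q_i$ we have $\chi_ib_i=\int_{-\infty}^x\psi_i\kappa\,\dif x$. Hence $\xi'=\xi$ outside $\bigcup_iQ_i$, and in particular near $\Sigma$. Moreover, $\xi'$ is involutive outside the compact sets $Z_i\coloneqq\supp\chi_i'\times\supp b_i$.

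\emph{Step 3: a model for each hole.} On $J_i\times N_0$ we have $B'=B_i+\chi_ib_i$, where $B_i\coloneqq\sum_{j<i}b_j$ is independent of $x$ and $|B_i|\leq c$. Let $k_{t,y}$ solve
\[
\partial_yk_{t,y}(z)=B_i(t,y,k_{t,y}(z)),\qquad k_{t,y_i}=\id,
\]
and put $k(x,t,y,z)=(x,t,y,k_{t,y}(z))$. On $J_i\times N_0$,
\[
k^*\xi'=\mathrm{span}(\partial_x,\ \partial_y+\chi_i\,k^*b_i).
\]
For $|y-y_i|<\delta$, the map $k_{t,y}$ moves points by at most $c\delta$. So $k^*b_i$ has compact support in
\[
V_i\coloneqq\{|t-t_i|<\delta,\ |y-y_i|<\delta,\ |z-z_i|<(c+1)\delta\}\subseteq N_0 .
\]
The open set $O_i\coloneqq k(J_i\times V_i)$ contains $Z_i$ and lies within distance $(2c+1)\delta$ of $n_i$. Thus it misses $\Sigma$. The sets $O_i$ are pairwise disjoint because the intervals $J_i$ are.

Now identify $J_i\times V_i$ with $N$ factor by factor, preserving the orientation of $J_i$. In the resulting coordinates on $O_i$, which are of type \eqref{eq:change},
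\[
\xi'=\mathrm{span}(\partial_x,\ \partial_y+\chi(x)\,b(t,y,z)).
\]
Here $b$ has compact support in $N_0$, and $\chi$ is $0$ for $x\ll0$ and $1$ for $x\gg0$.

\emph{Step 4: filling the holes.} Let $f\in G$ solve $\partial_yf_{t,y}(z)=b(t,y,f_{t,y}(z))$, with $f_{t,y}=\id$ for $y\ll0$. In the model of Step 3, the germ of $\K_{\xi'}$ is $\K_0$ for $x\ll0$ and outside $\R\times\supp b$, and it is the pull-back of $S(f)$ for $x\gg0$. Proposition \ref{prop:concordance} gives a concordance from $1$ to $f$, which therefore agrees with this germ outside a compact set.

We have obtained a flat germ over $O_i$ that equals the germ of $\K_{\xi'}$ outside a compact set $Z_i'$ with $Z_i\subseteq Z_i'\subseteq O_i$. Gluing these germs to the flat germ of $\K_{\xi'}$ over $N\smallsetminus\bigcup_iZ_i'$ finishes the proof.
\end{proof}

\subsection{Extension of flat germs}
We need the following case of the holonomic approximation theorem \cite[Thm.~3.1.1]{EM02}. \emph{Let $\Sigma_0\subseteq\R^d$ be a compact polyhedron of positive codimension, and $\Lambda$ a map from a neighbourhood of $\Sigma_0$ to $\Hom(\R^d,\R^q)$. For every small $\varepsilon>0$, there are a diffeomorphism $h$ of $\R^d$ moving points by less than $\varepsilon$ and an $\R^q$-valued map $s$, defined near $h(\Sigma_0)$, with $|s|<\varepsilon$ and $\|\dif s-\Lambda\|<\varepsilon$.}

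We apply it in all the variables, including $t$. The map $h$ need not preserve the foliation: all we use is that it takes the boundary of a region to the boundary of a region.

\begin{proposition}\label{prop:extension}
Let $q\geq2$ and $p\leq q+2$. Consider the trivial bundle of rank $q$ over $\R^m_t\times\R^p$, with $D=\ker\dif t$. Every flat germ over an open neighbourhood $U$ of a compact set $C$ agrees near $C$ with a flat germ over $\R^m\times\R^p$.
\end{proposition}

\begin{proof}
If $p<q+2$, we pull back to the product with $\R^{q+2-p}$, extend from $C\times\{0\}$, and restrict. So we may assume that the base is $N$. Let $\K$ represent the germ. It is given by equations
\[
\dif t=0,\qquad\dif v+\omega(n,v)=0,\qquad\text{with }\omega(n,v)\in\Hom(D_n,\R^q).
\]
Write $\dif_D$ for the differential in $n$ restricted to $D$. For a local section $s$ with values in the domain of $\K$, put
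\[
\sigma(n)\coloneqq\dif_Ds+\omega(n,s(n)),
\]
and let $\sigma^z(n)\in\Hom(\R^q,\R^q)$ be its restriction to the $z$-directions. A local first integral $u$ of $\K$ satisfies $\dif_Du=\partial_vu\circ\omega$. Hence
\begin{equation}\label{eq:sigma}
\dif_D\big(u(n,s(n))\big)=\partial_vu\circ\sigma .
\end{equation}

\emph{Step 1: a transverse section.} Let $P_0\subseteq U$ be a finite union of closed cubes containing $C$ in its interior. Apply holonomic approximation to $\partial P_0$, with $\Lambda=\dif z-\omega(n,0)$ on $D$ and $\Lambda=0$ in the $t$-directions. Put $P\coloneqq h(P_0)$ and $\Sigma\coloneqq\partial P$. For $\varepsilon$ small, $P$ is contained in $U$ and contains $C$ in its interior. Moreover, $\omega$ is defined and uniformly continuous for small $v$ and $n$ in a fixed compact neighbourhood of $\partial P_0$. So we may also assume, for $n$ near $\Sigma$, that the segment from $0$ to $s(n)$ lies in the domain of $\K$ and that
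\begin{equation}\label{eq:close}
\|\sigma^z(n)-\id\|<1 .
\end{equation}
Near $\Sigma$, the kernel $\xi\subseteq D$ of $\sigma$ is then of the form \eqref{eq:xi}, and it is involutive by \eqref{eq:sigma}. Multiplying $A$ and $B$ by a cut-off function equal to $1$ near $\Sigma$, we extend $\xi$ to a plane field on $N$ that satisfies the hypotheses of Proposition \ref{prop:plane}.

\emph{Step 2: comparison of $\K$ and $\K_\xi$.} For $n$ near $\Sigma$ and $v$ small, let $\Psi(n,v)\in\R^q$ be the $\K$-parallel transport of $s(n+v)$ along the segment from $n+v$ to $n$. This segment lies in a leaf of $D$. We have $\Psi(n,0)=s(n)$ and, for a local first integral $u$ around $(n,s(n))$,
\begin{equation}\label{eq:Psi}
u(n,\Psi(n,v))=u(n+v,s(n+v)).
\end{equation}
Differentiating at $v=0$ and using \eqref{eq:sigma} gives $\partial_v\Psi(n,0)=\sigma^z(n)$. The right-hand side of \eqref{eq:Psi} is a first integral of $\K_\xi$. Therefore the pull-back of $\K$ by $(n,v)\mapsto(n,\Psi(n,v))$ has the same germ as $\K_\xi$ over an open neighbourhood $O\subseteq U\smallsetminus C$ of $\Sigma$. We take $O$ so small that the conclusions of Step 1 hold on it.

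\emph{Step 3: gluing.} Let $\chi\colon N\to[0,1]$ have compact support in $O$ and equal $1$ near $\Sigma$. The map
\[
\Psi'(n,v)\coloneqq\big(n,\ (1-\chi(n))v+\chi(n)\Psi(n,v)\big)
\]
is defined near the zero section over $U$. It sends $(n,0)$ to $(n,\chi(n)s(n))$, which lies in the domain of $\K$. Its fibre derivative there is $\id+\chi(\sigma^z-\id)$, which is invertible by \eqref{eq:close}. Thus $\Psi'^*\K$ is a flat germ over $U$. It equals the given germ near $C$ and the germ of $\K_\xi$ near $\Sigma$.

We use this germ on $P$, and the germ from Proposition \ref{prop:plane} outside $P$. They agree near $\partial P$, so they glue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
If $q\leq1$, any metric connection on $E$ is flat. For $q\geq2$ it suffices to prove the second statement, since $C$ and $U$ may be empty.

Choose a locally finite cover of $M$ by compact sets $C_1,C_2,\dots$, each contained in a foliation chart diffeomorphic to $\R^m\times\R^p$, where $p=\rk D$. The bundle $E$ is trivial over each chart. Put $M_j\coloneqq C\cup C_1\cup\dots\cup C_j$, and let $\gamma_0$ be the germ of the given connection.

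Suppose that $\gamma_{j-1}$ is a flat germ defined near $M_{j-1}$. Proposition \ref{prop:extension} gives a flat germ $\gamma'$ over the $j$-th chart that equals $\gamma_{j-1}$ on an open set $O\supseteq M_{j-1}\cap C_j$. The closed sets $M_{j-1}\smallsetminus O$ and $C_j\smallsetminus O$ are disjoint. Choose disjoint open neighbourhoods $O_1$ and $O_2$ of them, inside the domains of $\gamma_{j-1}$ and $\gamma'$. Define $\gamma_j$ to be $\gamma_{j-1}$ on $O_1\cup O$ and $\gamma'$ on $O_2\cup O$. It is defined near $M_j$ and equals $\gamma_{j-1}$ near $M_{j-1}$.

By local finiteness, the interiors of the sets $M_j$ cover $M$. The germs $\gamma_j$ thus define a flat germ over $M$ that equals $\gamma_0$ near $C$. Lemma \ref{lem:global} completes the proof.
\end{proof}

\begin{remark}\label{rk:range}
Proposition \ref{prop:extension} for $p=q+3$, $m=0$ and $C=S^{q+2}$ would give $\pi_{q+2}(B\overline\Gamma_q)=0$. This is the first case of the Haefliger--Thurston conjecture beyond \cite{Th1}. A larger range of connectivity was announced in the preprint \cite{Me2}, but the later problem list \cite[Question~9.1]{NY} still records $q+1$. We make no use of \cite{Me2}.
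\end{remark}

\section{Existence of Courant algebroid lifts}

\subsection{Lifts by arbitrary connections}

\begin{theorem}\label{thm:main}
Let $\E=TM\oplus E$ be a metric algebroid whose anchor takes values in an involutive subbundle $D\subseteq TM$ with $\rk D\leq\rk E+2$. Let $\nabla$ be any vector bundle connection on $E$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\E$ is a Courant algebroid;
\item the lift by $\nabla$ corrected by some $\theta$ is a Courant algebroid;
\item $\E$ has a Courant lift along $\nabla$.
\end{enumerate}
If these hold, $\rk E\geq2$, and $R_\nabla$ vanishes on $D\times D$ near a closed set $C$, then $\theta$ can be chosen to vanish over a neighbourhood of $C$.
\end{theorem}

\begin{proof}
Assume (i). By Theorem \ref{thm:flat}, $E$ has a flat $D$-connection $\K$. For the correction \eqref{eq:theta}, $R_\theta$ vanishes on $D\times D$. Since $\im\rho\subseteq D$, Proposition \ref{prop:criterion} gives (ii). By definition, (ii) implies (iii). Finally, (iii) implies (i) because $\phi$ is injective and preserves brackets.

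For the last claim, the $\nabla$-horizontal lift of $D$ is a flat $D$-connection over a neighbourhood of $C$. By Theorem \ref{thm:flat}, we can take $\K$ equal to it over a smaller neighbourhood, where \eqref{eq:theta} gives $\theta=0$.
\end{proof}

\begin{corollary}\label{cor:cases}
A Courant algebroid $\E=TM\oplus E$ has a Courant lift along every connection in each of the following cases:
\begin{enumerate}[(a)]
\item $\rk E\geq\dim M-2$; this includes every Courant algebroid on $\mathbb{T}M$, such as the one induced by an arbitrary Poisson structure;
\item the anchor has corank at most one at some point; this includes every transitive Courant algebroid;
\item $\E$ is regular and $\rk\rho\leq\rk E+2$; this includes every regular Courant algebroid whose anchor has corank at most two.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $D=TM$ in (a) and $D=\im\rho$ in (c). As $\im\rho^*$ is isotropic, we have $2\rk\rho\leq\dim M+\rk E$ at every point. This inequality reduces (b) to (a), and it shows that $\dim M-\rk\rho\leq2$ implies $\rk\rho\leq\rk E+2$.
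\end{proof}

We shall use the following regular Courant algebroids, a special case of those in \cite{CSX}. Let $D$ be involutive, and let $\mathcal G$ be a Euclidean vector bundle with a flat metric linear connection $\nabla'$ along $D$. On $D\oplus D^*\oplus\mathcal G$, take the projection to $D$ as anchor and
\begin{equation}\label{eq:regular}
\begin{split}
\la X+\alpha+r,Y+\beta+s\ra&=\alpha(Y)+\beta(X)+\la r,s\ra,\\
[X+\alpha+r,Y+\beta+s]&=[X,Y]_\Lie+\big(L_X\beta-\iota_Y\dif_D\alpha+\la\nabla'r,s\ra\big)\\
&\qquad+\nabla'_Xs-\nabla'_Yr.
\end{split}
\end{equation}
Here $\ker\rho/\im\rho^*\cong\mathcal G$ is definite. The next example shows why we work along $D$.

\begin{example}\label{ex:foliated}
Let $\lambda$ be the tautological bundle of $\mathbb{CP}^4$, regarded as a real plane bundle. Let $\pi\colon M\to\mathbb{CP}^4$ be the sphere bundle of $\lambda\oplus\R$, and put $D=\ker\pi_*$, $E=D^*$ and $\mathcal G=\pi^*T\mathbb{CP}^4$. Then \eqref{eq:regular} is a Courant algebroid on $D\oplus D^*\oplus\mathcal G\cong TM\oplus E$, and it has Courant lifts by Theorem \ref{thm:main}.

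No vector bundle connection on $E$ is flat along $D$, because $E$ restricts to $T^*S^2$ on each leaf. Nor does $E$ have a flat $TM$-connection. Indeed, $D\oplus\R\cong\pi^*(\lambda\oplus\R)$ and $\pi$ has a section, so $p_1(E)^2=\pi^*p_1(\lambda)^2\neq0$. This is excluded by Bott's theorem, recalled in Section \ref{sec:obstruction}.
\end{example}

\subsection{Explicit lifts of transitive and Poisson type}
When $E$ contains $T^*M$ as a summand, a correction can be written down. The idea of using the exponential map is classical: it describes the Haefliger structure of a foliation by points \cite{Ha}. Transverse Lagrangian foliations generated by a function of two points appear, for instance, in \cite{KM}.

Choose a complete Riemannian metric on $M$ with injectivity radius greater than $1$; every manifold has one \cite{MN}. Let $E=T^*M\oplus E'$, and choose a vector bundle connection on $E'$. For $(\zeta,e)\in E_x$, let $u(\zeta,e)\in E'$ be the parallel transport of $e$ along the geodesic
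\[
\tau\mapsto\exp_x\Big(\tau\,\zeta^\sharp\big/\sqrt{1+|\zeta|^2}\Big),\qquad\tau\in[0,1].
\]

\begin{proposition}
The subbundle $\K=\ker u_*$ is a flat $TM$-connection on $E$. Its correction \eqref{eq:theta} therefore gives a Courant lift of every Courant algebroid on $TM\oplus E$. If $E'=0$, then $\K$ is Lagrangian for the canonical symplectic form, so $(\K,\mathcal V)$ is a para-K\"ahler structure on $T^*M$.
\end{proposition}

\begin{proof}
The map $u$ sends $E_x$ diffeomorphically onto the restriction of $E'$ to the open unit ball around $x$. Its level sets thus form a foliation complementary to the fibres, and Proposition \ref{prop:criterion} applies.

Let $E'=0$. If $y=\exp_xw$ with $|w|<1$, the differential in $x$ of $\sqrt{1-\mathrm{dist}(x,y)^2}$ is $w^\flat/\sqrt{1-|w|^2}$. This is the covector at $x$ that $u$ sends to $y$. Hence every level set of $u$ is the graph of an exact $1$-form.
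\end{proof}

\begin{example}
The theorem of \cite{MR} gives no Courant lift of $\mathbb{T}S^2$, since $T^*S^2$ is a non-trivial bundle over a simply connected base. For the Levi-Civita connection of the unit sphere, a quadratic correction suffices:
\[
\theta(X)_\zeta=X^\flat+\zeta(X)\,\zeta .
\]
A local $1$-form $\alpha$ is horizontal exactly when $\nabla_X\alpha=X^\flat+\alpha(X)\alpha$, the classical Riccati equation of projective geometry. If $f$ is the restriction of a linear function on $\R^3$, then $\nabla_X\dif f=-fX^\flat$, so $\alpha=-\dif f/f$ is a solution where $f\neq0$. These solutions pass through every covector, and hence $R_\theta=0$.
\end{example}

\subsection{Courant algebroids with no lift}\label{sec:obstruction}
Bott's theorem \cite{Bo} states that the ring generated by the real Pontryagin classes of the normal bundle of a codimension $q$ foliation vanishes in degrees greater than $2q$. A flat $TM$-connection on $E$ is such a foliation, with normal bundle $\pr^*E$. So the same vanishing holds for $E$ whenever $E$ has a flat $TM$-connection.

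\begin{theorem}\label{thm:obstruction}
For every $q\geq2$ there is a regular Courant algebroid on $TM\oplus E$, with $M$ closed, $\rk E=q$ and $\rk\rho=4\lfloor q/2\rfloor+4$, that has no Courant lift along any connection.
\end{theorem}

\begin{proof}
Put $k=\lfloor q/2\rfloor+1$, so that $4k>2q$. Let $\lambda$ be the tautological bundle of $\mathbb{CP}^{2k}$, regarded as a real plane bundle. Choose an oriented bundle $\nu$ of rank $r>4k+1$ with $\lambda\oplus\nu$ trivial. The Hurewicz and Thom maps give a homomorphism
\[
\pi_{r+4k}(\mathrm{Th}(\nu))\to H_{4k}(\mathbb{CP}^{2k};\mathbb Z)
\]
with finite cokernel \cite[\S18]{MS}. Represent an element with non-zero image by a map transverse to the zero section. The preimage of the zero section is a closed oriented $4k$-manifold $L\subseteq S^{r+4k}$, with a map $f\colon L\to\mathbb{CP}^{2k}$ of non-zero degree and with normal bundle $f^*\nu$. In particular, $TL$ is stably isomorphic to $f^*\lambda$.

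Let $E_0=f^*\lambda\oplus\R^{q-2}$. Then $p_1(E_0)^k\neq0$ in $H^{4k}(L;\R)$, and $E_0\oplus\R^l\cong T^*L\oplus\R^j$ for some $l$ and $j$. Put $M=L\times(S^1)^l$, and let $D\subseteq TM$ and $E$ be the pull-backs of $TL$ and $E_0$. We have
\[
TM\oplus E\cong D\oplus\R^l\oplus E\cong D\oplus D^*\oplus\R^j .
\]
Give this bundle the structure \eqref{eq:regular}, with $\nabla'$ trivial. Its anchor has rank $4k$.

By Proposition \ref{prop:all}, a Courant lift would give a flat $D$-connection on $E$. Its restriction over $L\times\{\mathrm{pt}\}$ would be a flat $TL$-connection on $E_0$. This contradicts Bott's theorem, since $4k>2q$.
\end{proof}

\subsection{Existence of Courant algebroid actions}
An \textbf{action} \cite[Def.~2.11]{LBM} of a Courant algebroid $\E$ on $\pr\colon E\to M$ is a bracket-preserving $\cCi(M)$-linear map $\varrho\colon\Gamma(\E)\to\mathfrak X(E)$ such that $\varrho(a)$ projects to $\rho(a)$. Its \textbf{stabilizer} at $e$ is the kernel of the induced map $\E_{\pr(e)}\to T_eE$. The actions in \cite[Thm.~4.21]{MR} require both a splitting $\E=TM\oplus E$ and a vector bundle connection that is flat on the image of the anchor. Under our rank hypothesis, neither is needed.

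\begin{corollary}\label{cor:action}
Let $\E$ be a Courant algebroid whose anchor takes values in an involutive subbundle $D\subseteq TM$. Then $\E$ acts, with coisotropic stabilizers, on every vector bundle over $M$ of rank at least $\rk D-2$. In particular, every Courant algebroid over $M$ acts in this way on $T^*M$.
\end{corollary}

\begin{proof}
Take a flat $D$-connection $\K$ from Theorem \ref{thm:flat}, and let $\varrho(a)$ be the section of $\K$ that projects to $\rho(a)$. Both $[\varrho(a),\varrho(b)]_\Lie$ and $\varrho([a,b])$ are sections of $\K$ projecting to $\rho([a,b])$, so they coincide. The stabilizers are the fibres of $\ker\rho$, which are coisotropic by Lemma \ref{lem:facts}(c).
\end{proof}

\appendix

\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Since $TE\cong\pr^*\E$, we have $\mathfrak X(E)\cong\cCi(E)\otimes_{\cCi(M)}\Gamma(\E)$, and $\rho_\theta$ is a well-defined bundle map. As $\rho(a)^\theta$ projects to $\rho(a)$,
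\begin{equation}\label{eq:related}
\rho(a)^\theta\,\pr^*h=\pr^*(\rho(a)h),\qquad\rho_\theta^*\,\dif\,\pr^*h=\phi(\rho^*\dif h)\qquad\text{for }h\in\cCi(M).
\end{equation}
For $f_1,f_2\in\cCi(E)$, the rules \eqref{eq:leibniz} force
\begin{align*}
[f_1\phi a,f_2\phi b]_\theta={}&f_1f_2\,\phi[a,b]+f_1(\rho(a)^\theta f_2)\,\phi b-f_2(\rho(b)^\theta f_1)\,\phi a\\
&+f_2\,\pr^*\la a,b\ra\,\rho_\theta^*\dif f_1 ,
\end{align*}
which proves uniqueness. By \eqref{eq:related} and the rules \eqref{eq:leibniz} for $\E$, the right-hand side takes the same value on $(f_1\pr^*h,a)$ and on $(f_1,ha)$, and likewise in the second argument. So the formula defines a bracket, and this bracket satisfies \eqref{eq:leibniz}. By Lemma \ref{lem:facts}(a), it is enough to check \eqref{eq:metric} on sections of the form $\phi a$. There it follows from \eqref{eq:related} and the same identities for $\E$.
\end{proof}

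\begin{proof}[Proof of Lemma \ref{lem:global}]
Shrink $U$ so that the two germs agree over $U$. Choose open sets $U_1,U_2$ with $C\subseteq U_1$, $\overline{U_1}\subseteq U_2$ and $\overline{U_2}\subseteq U$. Represent the global germ by a flat $D$-connection $\K$ on an open neighbourhood $W$ of the zero section.

The points of $W$ over $\overline{U_2}$ at which $\K$ and $\K'$ have different germs form a closed subset of $W$ that misses the zero section. We remove this subset from $W$. Then $\K$ and $\K'$ glue to a flat $D$-connection on $W'\coloneqq W\cup E|_{U_2}$.

Choose a fibre metric and a function $\mu\geq0$ on $M$ that vanishes on $U_1$ and is so large outside $U_2$ that $\{e:\mu|e|^2<1\}\subseteq W'$. The map $e\mapsto e/\sqrt{1+\mu|e|^2}$ sends $E$ into $W'$. It is an open embedding on each fibre and the identity over $U_1$. Pulling back by it gives the required connection.
\end{proof}

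\begin{proof}[Proof of Lemma \ref{lem:perfect}]
We use \cite[Prop.~2]{HRT}. \emph{For $q\geq2$ and a bounded open set $\Omega\subseteq\R^q$, there are compactly supported vector fields $X_1,\dots,X_6$ on $\R^q$, an open neighbourhood $\mathcal U$ of the identity in $\Diff_c(\Omega)$, and smooth maps $\tau_i\colon\mathcal U\to\Diff_c(\R^q)$ with $\tau_i(\id)=\id$, such that}
\[
h=[\tau_1(h),\exp X_1]\circ\dots\circ[\tau_6(h),\exp X_6]\qquad\text{for all }h\in\mathcal U.
\]
The brackets here are group commutators, and `open' refers to the $c^\infty$-topology. We only need two consequences for smooth finite-dimensional families with locally uniformly compact supports: membership in $\mathcal U$ is an open condition on the parameters, and each $\tau_i$ takes such a family in $\mathcal U$ to another such family.

Let $f\in G$ satisfy \eqref{eq:G}, and take $\Omega=\{|z|<R+1\}$. Choose a non-decreasing function $\eta\colon\R\to[-R-1,R+1]$ that is the identity on $[-R,R]$ and locally constant for large $|y|$. The elements
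\[
f^s_{t,y}\coloneqq f_{t,\eta(y)-s},\qquad 0\leq s\leq2R+1,
\]
of $G$ join $f^0=f$ to $f^{2R+1}=1$. All their values are attained for $(t,y)$ in a fixed compact set. By compactness, $f^s(f^{s'})^{-1}$ takes values in $\mathcal U$ whenever $|s-s'|$ is small enough. Thus $f$ is a product of elements of $G$ with values in $\mathcal U$, each equal to the identity for $|t|\geq R$ and for $y\leq-R$. We may assume that $f$ is one of them.

Put $g_i\coloneqq\tau_i\circ f$. It belongs to $G$, because $\tau_i(\id)=\id$ and all its values are attained on a compact set of parameters. Let $\beta_1(t)$ have compact support and equal $1$ for $|t|\leq R$. Let $\beta_2(y)$ be $0$ for $y\ll0$ and $1$ for $y\geq-R$. Define $h_i\in G$ by
\[
(h_i)_{t,y}\coloneqq\exp\big(\beta_1(t)\beta_2(y)X_i\big).
\]
Then $f=[g_1,h_1]\cdots[g_6,h_6]$. Where $\beta_1\beta_2=1$, this is the quoted formula. Elsewhere, $f_{t,y}$ and all the $(g_i)_{t,y}$ are the identity, so both sides are the identity.
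\end{proof}

\begin{thebibliography}{KSSV26}

\bibitem[Bot70]{Bo} R.~Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. XVI, Amer. Math. Soc., 1970, 127--131.

\bibitem[CSX13]{CSX} Z.~Chen, M.~Sti\'enon and P.~Xu, \emph{On regular Courant algebroids}, J. Symplectic Geom. 11 (2013), 1--24.

\bibitem[EM98]{EM98} Y.~Eliashberg and N.~Mishachev, \emph{Wrinkling of smooth mappings III. Foliations of codimension greater than one}, Topol. Methods Nonlinear Anal. 11 (1998), 321--350.

\bibitem[EM02]{EM02} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[Eyn16]{Ey} H.~Eynard-Bontemps, \emph{On the connectedness of the space of codimension one foliations on a closed 3-manifold}, Invent. Math. 204 (2016); arXiv:1404.5884.

\bibitem[God58]{Go} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

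\bibitem[Hae70]{Ha} A.~Haefliger, \emph{Feuilletages sur les vari\'et\'es ouvertes}, Topology 9 (1970), 183--194.

\bibitem[HRT13]{HRT} S.~Haller, T.~Rybicki and J.~Teichmann, \emph{Smooth perfectness for the group of diffeomorphisms}, J. Geom. Mech. 5 (2013), 281--294; numbering as in arXiv:math/0409605.

\bibitem[KM10]{KM} Y.-H.~Kim and R.~McCann, \emph{Continuity, curvature, and the general covariance of optimal transportation}, J. Eur. Math. Soc. 12 (2010), 1009--1040.

\bibitem[KSSV26]{KSSV} J.~Kupka, I.~Saberi, C.~Strickland-Constable and F.~Valach, \emph{Kodaira--Spencer theory for Courant algebroids}, arXiv:2602.04658.

\bibitem[LBM09]{LBM} D.~Li-Bland and E.~Meinrenken, \emph{Courant algebroids and Poisson geometry}, Int. Math. Res. Not. (2009), no.~11, 2106--2145.

\bibitem[LWX97]{LWX} Z.-J.~Liu, A.~Weinstein and P.~Xu, \emph{Manin triples for Lie bialgebroids}, J. Differential Geom. 45 (1997), 547--574.

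\bibitem[Mat73]{Ma} J.~Mather, \emph{Integrability in codimension 1}, Comment. Math. Helv. 48 (1973), 195--233.

\bibitem[Mei21a]{Me1} G.~Meigniez, \emph{Quasi-complementary foliations and the Mather--Thurston theorem}, Geom. Topol. 25 (2021); arXiv:1808.02377.

\bibitem[Mei21b]{Me2} G.~Meigniez, \emph{On the Haefliger--Thurston conjecture}, arXiv:2103.13897.

\bibitem[MN15]{MN} O.~M\"uller and M.~Nardmann, \emph{Every conformal class contains a metric of bounded geometry}, Math. Ann. 363 (2015), 143--174.

\bibitem[MR25]{MR} F.~Mou\v{c}ka and R.~Rubio, \emph{Courant algebroid lifts and curved Courant algebroids}, arXiv:2511.04743.

\bibitem[MS74]{MS} J.~Milnor and J.~Stasheff, \emph{Characteristic classes}, Ann. of Math. Stud. 76, Princeton Univ. Press, 1974.

\bibitem[NY25]{NY} S.~Nariman and M.~Yazdi, \emph{Problem list on foliations and diffeomorphism groups}, arXiv:2503.18274.

\bibitem[Thu74a]{Th1} W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. 80 (1974), 304--307.

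\bibitem[Thu74b]{Th2} W.~Thurston, \emph{The theory of foliations of codimension greater than one}, Comment. Math. Helv. 49 (1974), 214--231.

\end{thebibliography}

\end{document}
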